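\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\trans}[1]{\stackrel{#1}{\longrightarrow}}
\newcommand{\ntrans}[1]{\stackrel{#1}{\nrightarrow}}
\newcommand{\epsarrow}{\stackrel{\epsilon}{\Longrightarrow}}
\newcommand{\tplus}{\mathrel{{\trans{\tau}}{}^{+}}}
\newcommand{\move}[1]{\stackrel{#1}{\rightsquigarrow}}
\newcommand{\bis}[2][]{\mathrel{\underline{\leftrightarrow}^{#1}_{#2}}}
\newcommand{\brel}{\mathrel{\mathcal{B}}}
\newcommand{\crel}{\mathrel{\mathcal{C}}}
\newcommand{\rrel}{\mathrel{\mathcal{R}}}
\newcommand{\seq}{\mathbin{;}}
\newcommand{\nil}{\mathbf{0}}
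\newcommand{\E}{\mathcal{E}}

\title{Scheduled Patience: From Conditional Patience Rules to an
Optimal Congruence Format for Stability and Divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fokkink, van Glabbeek and Luttik gave a congruence format for
stability-respecting and divergence-preserving branching bisimilarity. They
left open how to accommodate sequencing in the unrooted case, and conjectured
that formats can also be obtained for the corresponding variants of $\eta$-,
delay and weak bisimilarity. We enlarge their format in two ways. The patience
of one argument may depend on tests on other arguments, as long as the tests
can be put in a suitable order. And any rule may have $\tau$-premises, as long
as these are optional. The result covers sequencing and parallel composition
with multi-actions. Two additional conditions yield all the conjectured
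formats, rooted and unrooted. For the branching semantics we also prove a
converse. No decidable format captures congruence exactly. But among the GSOS
congruence formats for the unrooted equivalences that are closed under making
the structure of terms observable there is a largest one, and up to equivalence
of rule sets it is ours.
\end{abstract}

\section{Introduction}

A process language is commonly given its meaning by a transition system
specification (TSS), whose rules derive the transitions of a composite process
from those of its components. To reason about such a language one component at
a time, the behavioural equivalence in use has to be a congruence. A congruence
format consists of conditions on the rules that guarantee this. For weak
semantics, which abstract from the internal action $\tau$, formats have since
\cite{Blo95} been built around \emph{patience rules}, by which an operator
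passes on a $\tau$-transition of a running argument and otherwise stays as it
is.

{\sc Fokkink, van Glabbeek and Luttik} \cite{FvGL19} studied three refinements
of branching bisimilarity \cite{GW96}. One respects stability, and the other
two preserve divergence. Their main result is a single congruence format for
all three, together with a rooted version for the rooted equivalences. It
allows arbitrary tests on a running argument that is also tested to be stable,
and thereby admits the priority operator. It retains two restrictions of
earlier formats: a running argument that is tested needs an unconditional
patience rule, and no other rule may have a $\tau$-premise for it. The first
restriction keeps sequencing out of the unrooted format, because its second
argument is patient only after the first has stopped. An example in
\cite{FvGL19} shows that simply allowing negative premises in patience rules is
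unsound. The second restriction excludes parallel composition with
multi-actions, where one component may perform $\tau$ while the other performs
a visible action. The paper \cite{FvGL19} ends with the conjecture that formats
can also be obtained for the stability-respecting and divergence-preserving
variants of $\eta$-, delay and weak bisimilarity.

Here we lift both restrictions. In place of unconditional patience we ask for a
\emph{schedule}: an ordering of the arguments tested by a rule, in which each
argument is patient once the earlier ones have passed their tests. In place of
the ban on $\tau$-premises we ask that a rule remains derivable when such a
premise is \emph{contracted}, so that the argument stands still. The resulting
format strictly contains that of \cite{FvGL19} (Prop.~\ref{prop:contains}).
With one extra condition for $\eta$-bisimilarity, one for delay bisimilarity
and both for weak bisimilarity, we obtain congruence formats for twenty-four
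equivalences: the six of \cite{FvGL19} and the eighteen of the conjecture
(Thms.~\ref{thm:stable} and~\ref{thm:div}). The proof is one direct
bisimulation argument, which also handles divergence.

One would like conditions that are necessary as well as sufficient. Taken
literally this is too much to ask, since the finite TSSs for which any given
one of these equivalences is a congruence do not form a recursively enumerable
set (Prop.~\ref{prop:undec}). The reason is that an offending rule can be
harmless because two of the terms involved happen to behave alike. We remove
such coincidences by \emph{exposing} a TSS. This makes the structure of terms
observable, and turns $\tau$ into a visible action in the conclusion of every
rule other than a patience rule. We prove that for each of the three unrooted
branching semantics, all exposures of a GSOS TSS are compositional if and only
if the TSS is equivalent to one in our format (Thm.~\ref{thm:exact}). For
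finite TSSs this is decidable. So ours is the largest format closed under
exposure, and a class closed under exposure that is a congruence format for one
of the three semantics is one for all three (Cor.~\ref{cor:largest}). In the
rooted case the converse is relative to a given choice of running arguments.
For $\eta$-, delay and weak bisimilarity we prove sufficiency only.

\section{Preliminaries}

This section introduces the equivalences (Sect.~\ref{sec:equiv}) and the rules
(Sect.~\ref{sec:sos}) that we consider, and states what we need about the
format of \cite{FvGL19} (Sect.~\ref{sec:old}).

\subsection{Weak semantics with stability and divergence}\label{sec:equiv}

We consider labelled transition systems (LTSs) with labels
$\alpha,\beta,\gamma$ from $A_\tau=A\cup\{\tau\}$, where $A$ is a set of
visible actions. We write $p\ntrans\alpha$ if process $p$ has no
$\alpha$-transition, $\epsarrow$ for a possibly empty path of
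$\tau$-transitions, and $\tplus$ for a non-empty one. A process $p$ is
\emph{stable} if $p\ntrans\tau$, and \emph{divergent} if it has an infinite
$\tau$-path. The letter $e$ ranges over $\{b,\eta,d,w\}$, for branching,
$\eta$-, delay and weak semantics. Each has its own notion of a \emph{move}:
\[
{\move\alpha_b}={\trans\alpha}\qquad
{\move\alpha_\eta}={\trans\alpha\epsarrow}\qquad
{\move\alpha_d}={\epsarrow\trans\alpha}\qquad
{\move\alpha_w}={\epsarrow\trans\alpha\epsarrow}
\]
A move contains at least one transition, also when $\alpha=\tau$.

\begin{definition}\label{def:bis}
A symmetric relation $\brel$ on processes is
\begin{itemize}
\item an \emph{$e$-bisimulation} if, whenever $p\brel q$ and $p\trans\alpha
p'$, either $\alpha=\tau$ and $p'\brel q$, or $q\epsarrow q_1\move\alpha_e q'$
with $p\brel q_1$ and $p'\brel q'$;
\item \emph{stability-respecting} ($s$) if, whenever $p\brel q$ and $p$ is
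stable, $q\epsarrow q'$ for a stable $q'$ with $p\brel q'$;
\item \emph{weakly divergence-preserving} ($\Delta\top$) if it relates
divergent processes to divergent ones only;
\item \emph{divergence-preserving} ($\Delta$) if, for each infinite path
$p_0\trans\tau p_1\trans\tau\cdots$ with $p_k\brel q$ for all $k$, there is an
infinite path $q=q_0\trans\tau q_1\trans\tau\cdots$ with $p_k\brel q_\ell$ for
all $k,\ell$.
\end{itemize}
For $\xi\in\{s,\Delta\top,\Delta\}$ we write $p\bis[\xi]{e}q$ if $p$ and $q$
are related by an $e$-bisimulation with property $\xi$. The \emph{rooted}
variant $p\bis[\xi]{re}q$ holds if each transition $p\trans\alpha p'$ is
answered by a move $q\move\alpha_e q'$ with $p'\bis[\xi]{e}q'$, and vice versa.
\end{definition}

For $e\in\{d,w\}$ one can always take $q_1=q$, which gives the usual
definitions. For $e=b$ these are the six equivalences of \cite{FvGL19}. In
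proofs it is easier to use the following conditions, in the style of
\cite{Bas96,GLT09}.
\begin{itemize}
\item[(T)] If $p\brel q$ and $p\trans\alpha p'$, then there are $q_1,q'$ with
$q\epsarrow q_1$, $p\brel q_1$ and $p'\brel q'$, such that either
$q_1\move\alpha_e q'$, or $\alpha=\tau$ and $q'=q_1$.
\item[(Div)] If $p_0\brel q$ and $p_0\trans\tau p_1\trans\tau\cdots$ is
infinite, then $q\tplus q'$ with $p_k\brel q'$ for some $k$.
\end{itemize}
Call a symmetric relation \emph{$(e,\xi)$-admissible} if it satisfies (T) and
it is stability-respecting (for $\xi=s$), is weakly divergence-preserving (for
$\xi=\Delta\top$), or satisfies (Div) (for $\xi=\Delta$). The next lemma is
proved in the appendix.

\begin{lemma}\label{lem:basic}
The relation $\bis[\xi]{e}$ is the largest $(e,\xi)$-admissible relation. It is
a stability-respecting equivalence, $\bis[\xi]{re}$ is an equivalence, and
${\bis[\Delta]{e}}\subseteq{\bis[\Delta\top]{e}}\subseteq{\bis[s]{e}}$. If
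$p\epsarrow p'\bis[\xi]{e}q$ and $q\epsarrow q'\bis[\xi]{e}p$, then
$p\bis[\xi]{e}q$. In particular, a $\tau$-path between equivalent processes
stays within their class.
\end{lemma}

\subsection{Structural operational semantics}\label{sec:sos}

Terms are built from variables and the function symbols of a signature
$\Sigma$, each of finite arity. We assume that fresh variables are always
available. A \emph{premise set} is a possibly infinite set of positive premises
$x\trans\beta y$ and negative premises $x\ntrans\beta$, with $x,y$ variables.
Its right-hand sides must be distinct, and it may not contain both
$x\trans\beta y$ and $x\ntrans\beta$. A premise in $H$ with left-hand side $x$
is \emph{stable} if $H$ contains $x\ntrans\tau$, and \emph{loose} otherwise.
The set of stable premises is $H^s$.

A \emph{rule} $\frac{H}{t\trans\alpha u}$ has a premise set $H$, a source $t$
and a target $u$. It is a \emph{GSOS rule} \cite{BIM95} if $t=f(\vec x)$ for
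distinct variables $\vec x=x_1,\dots,x_n$, all left-hand sides in $H$ are among
the $x_i$, none of the right-hand sides are, and $u$ contains no further
variables. The right-hand sides are then called \emph{successor variables}. We
write $H_i$ for the set of premises on $x_i$, and call argument $i$
\emph{tested} if $H_i\neq\emptyset$. A \emph{GSOS TSS} is a set of GSOS rules
over some $\Sigma$ and $A$. It is \emph{finite} if $\Sigma$, $A$, the set of
rules and all premise sets are finite.

A \emph{model} of a GSOS TSS $P$ is an LTS whose processes form a
$\Sigma$-algebra, such that $f(\vec p)\trans\alpha p'$ iff there are a rule
$\frac{H}{f(\vec x)\trans\alpha u}$ in $P$ and a valuation $\rho$ satisfying
$H$ with $\rho(\vec x)=\vec p$ and $\rho(u)=p'$. The closed terms form a model
in exactly one way. This is the \emph{term model}, and a congruence \emph{for}
$P$ is a congruence on it. Strong bisimilarity is always a congruence for $P$
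\cite{BIM95,Gro93}, and the quotient of the term model by it is again a model.
Each equivalence of Def.~\ref{def:bis} relates two closed terms iff it relates
their images in this quotient.

A premise set is \emph{complete} for $t$ if it has a premise for each variable
of $t$ and each label. A \emph{completion} of the premise set of a rule with
source $t$ makes it complete for $t$ by adding premises on variables of $t$,
with fresh right-hand sides.

\begin{definition}\label{def:derivable}
A rule $\frac{K}{t\trans\alpha u}$ is \emph{derivable} from $P$ if, for each
completion $K'$ of $K$, there is a proof of $t\trans\alpha u$ by substitution
instances of rules in $P$, with hypotheses in $K'$. Two GSOS TSSs are
\emph{equivalent} if every rule of either is derivable from the other.
\end{definition}

So we allow case distinctions on the initial actions of the arguments. If
$t=f(\vec x)$, each such proof consists of a single rule of $P$ with its
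successor variables renamed, not necessarily injectively. Derivable rules hold
in all models, and adding premises preserves derivability. Equivalent TSSs have
the same models and the same derivable GSOS rules. For finite $P$ the
derivability of a finite GSOS rule is decidable, since only the minimal
completions need to be inspected.

Let $\Lambda$ be a predicate on arguments of function symbols. Following
\cite{BFvG04,FvGdW12}, an argument is \emph{liquid} if $\Lambda$ holds for it
and \emph{frozen} otherwise. The liquid arguments are those that may contain
running processes. An occurrence of a variable in a term is liquid if it does
not lie inside any frozen argument.

\subsection{The stability-respecting branching bisimulation format}
\label{sec:old}

The format of \cite{FvGL19} applies to complete standard TSSs in ready
simulation format, whose premises may have arbitrary terms as left-hand sides.
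Such a TSS $P$ has derived rules called \emph{ruloids} \cite{BFvG04}. Let
$P^\flat$ consist of the ruloids with a positive conclusion, a source
$f(\vec x)$ and no contradictory premises. We need only the following two
results, from \cite[Lem.~13]{BFvG04} and \cite[Sect.~4.2]{FvGL19},
specialised to these ruloids.

\begin{proposition}\label{prop:ruloids}
Let $P$ be a complete standard TSS in ready simulation format. Then $P^\flat$
is a GSOS TSS, and its term model is the LTS of $P$.

Suppose moreover that $P$ is in rooted stability-respecting branching
bisimulation format with respect to predicates $\aleph$ and $\Lambda$. Then for
each argument $i$ of an $f$ that satisfies both predicates, $P^\flat$ contains
the \emph{unconditional patience rule}
\[
\frac{x_i\trans\tau z}{f(\vec x)\trans\tau f(\vec x)[z/x_i]}
\]
and each rule $\frac{H}{f(\vec x)\trans\alpha u}$ in $P^\flat$ has the
following properties.
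\begin{itemize}
\item[(i)] Successor variables, and the $x_i$ with $i$ liquid, occur only
liquid in $u$.
\item[(ii)] Each tested argument satisfies $\aleph$.
\item[(iii)] Let $i$ satisfy both predicates. If $H_i$ has a negative premise
or several positive ones, it contains $x_i\ntrans\tau$. If it has a positive
$\tau$-premise, the rule is an unconditional patience rule.
\end{itemize}
\end{proposition}

The unrooted format of \cite{FvGL19} is the case in which all arguments are
liquid. By the first part of the proposition, results on GSOS TSSs apply
through $P^\flat$ to the whole ready simulation format. From now on, TSS means
GSOS TSS unless stated otherwise.

\section{Stability-respecting semantics as congruences}

We define the formats and give applications in Sect.~\ref{sec:formats}, and
prove them correct in Sect.~\ref{sec:correct}.

\subsection{The (rooted) scheduled formats}\label{sec:formats}

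Fix a TSS $P$ and a predicate $\Lambda$. We first widen the notion of a
patience rule, allowing side conditions and simultaneous steps.

\begin{definition}\label{def:patience}
A GSOS rule $\frac{H}{f(\vec x)\trans\tau f(\vec z)}$ is a \emph{patience rule}
if $\vec z\neq\vec x$ and, for each $i$, either $z_i=x_i$ or $H$ contains
$x_i\trans\tau z_i$. In the latter case the rule \emph{advances} $i$. Argument
$i$ of $f$ is \emph{patient under} a set $K$ of premises on the other arguments
if the following rule is derivable, for a fresh $z$:
\[
\frac{K\cup\{x_i\trans\tau z\}}{f(\vec x)\trans\tau f(\vec x)[z/x_i]}
\]
\end{definition}

\begin{definition}\label{def:schedule}
Let $r=\frac{H}{f(\vec x)\trans\alpha u}$ be a GSOS rule.
\begin{itemize}
\item A premise $x_i\trans\tau y$ with $i$ liquid is \emph{silent}. For a set
$D\subseteq H$ of silent premises, the \emph{contraction} $r_D$ is
$\frac{H\setminus D}{f(\vec x)\trans\alpha u_D}$, where $u_D$ is $u$ with $y$
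replaced by $x_i$ for each $x_i\trans\tau y$ in $D$. It is \emph{void} if $r$
is a patience rule and $u_D=f(\vec x)$.
\item The \emph{$e$-guards} of $r$ are its non-silent premises if
$e\in\{b,\eta\}$, and its stable premises if $e\in\{d,w\}$. An
\emph{$e$-schedule} of $r$ is an enumeration $i_1,\dots,i_k$ of its tested
liquid arguments such that each $i_m$ is patient under the set of $e$-guards on
$i_1,\dots,i_{m-1}$ and on the frozen arguments.
\end{itemize}
\end{definition}

Note that $r=r_\emptyset$ is never void. For delay and weak bisimilarity we
also need that a rule survives when a $\tau$-transition is inserted before one
of its premises. The following notion is adapted from the delayable premises
of \cite{FvG17}.

\begin{definition}\label{def:delayable}
A rule is \emph{delayable} if it belongs to a set $\mathcal S$ of derivable
rules with the following property. For each $\frac{K}{t\trans\alpha u}$ in
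$\mathcal S$ and each loose positive premise $\pi=(x\trans\beta y)$ in $K$,
there are a fresh variable $z$ and rules $\frac{K_1}{t\trans\tau v}$ and
$\frac{K_2}{v\trans\alpha u}$ in $\mathcal S$ with
\[
K_1\subseteq(K\setminus\{\pi\})\cup\{x\trans\tau z\}
\qquad\text{and}\qquad
K_2\subseteq(K\setminus\{\pi\})\cup\{z\trans\beta y\}.
\]
\end{definition}

\begin{definition}\label{def:format}
$P$ is in \emph{rooted scheduled $e$-format} with respect to $\Lambda$ if each
rule $r=\frac{H}{f(\vec x)\trans\alpha u}$ in $P$ satisfies the following
conditions.
\begin{enumerate}
\item\label{c:type} Successor variables, and the $x_i$ with $i$ liquid, occur
only liquid in $u$.
\item\label{c:one} If $i$ is liquid, then $H_i$ is empty, is a single positive
premise, or contains $x_i\ntrans\tau$.
\item\label{c:contract} Each non-void contraction of $r$ is derivable.
\item\label{c:sched} $r$ has an $e$-schedule.
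\item\label{c:eta} (Only if $e\in\{\eta,w\}$.) Let $\bar u$ be $u$ with each
occurrence of a successor variable replaced by its own fresh variable. For each
of these fresh variables $z$, and a further fresh variable $z'$, the rule
$\frac{H^s\cup\{z\trans\tau z'\}}{\bar u\trans\tau\bar u[z'/z]}$ is derivable.
\item\label{c:delay} (Only if $e\in\{d,w\}$.) The loose premises of $r$ are
positive and finite in number, and each non-void contraction of $r$ is
delayable.
\end{enumerate}
If moreover all arguments are liquid, $P$ is in \emph{scheduled $e$-format}.
\end{definition}

Conditions \ref{c:type} and~\ref{c:one} come from \cite{FvGL19}, and conditions
\ref{c:contract} and~\ref{c:sched} replace its two restrictions. The $w$-format
is contained in the other three.

The last two conditions can often be checked at a glance. Condition~\ref{c:eta}
holds if every argument on the way from the root of $u$ to a successor variable
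has an unconditional patience rule. The delayability in condition~\ref{c:delay}
follows from conditions \ref{c:one}--\ref{c:sched} if each loose premise is on
a liquid argument $i$ such that $x_i$ does not occur in $u$. In that case take
$v=f(\vec x)[z/x_i]$, and let $\mathcal S$ consist of all renamings of the
non-void contractions of $r$ and of the rules stating that these arguments $i$
are patient under $H^s$.

\begin{proposition}\label{prop:contains}
If a complete standard TSS $P$ is in the (rooted) stability-respecting
branching bisimulation format of \cite{FvGL19}, then $P^\flat$ is in (rooted)
scheduled $b$-format.
\end{proposition}

\begin{proof}
We use Prop.~\ref{prop:ruloids}. Property (i) is condition~\ref{c:type}. By
(ii), each tested liquid argument has an unconditional patience rule, so any
enumeration is a schedule. Property (iii) then gives condition~\ref{c:one}. It
also shows that a rule with a silent premise is an unconditional patience rule,
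whose only proper contraction is void.
\end{proof}

\paragraph{Application to sequencing}
Consider the rules below, for all $\alpha\in A_\tau$, with both arguments
liquid.
\[
\frac{x_1\trans\alpha y}{x_1\seq x_2\trans\alpha y\seq x_2}
\qquad\qquad
\frac{x_1\ntrans\beta\ \text{ for all }\beta\in A_\tau\qquad
x_2\trans\alpha y}{x_1\seq x_2\trans\alpha x_1\seq y}
\]
The first argument is patient under $\emptyset$, and the second is patient
under the stable premises on the first. So $1$ is a schedule of the first rule
and $1,2$ is a schedule of the second. All proper contractions are void.
Condition~\ref{c:eta} is witnessed by the rules for $\alpha=\tau$, and
condition~\ref{c:delay} holds by the criterion above. So these rules are in all
four scheduled formats.

The sequencing operator of \cite{Blo94,FvGL19} has target $y$ in the second
rule, and it is remarked in \cite{FvGL19} that this difference is inessential.
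Our theorems hold for all models, so they cover the original rules as well.
Indeed, if $p$ has no transitions, then under the original rules $p\seq q$ and
$q$ have the same transitions. So modulo strong bisimilarity, the term model of
a TSS with the original rules is a model of the TSS with the rules above.

The counterexample at the end of \cite[Sect.~4.1]{FvGL19} is a binary operator
in which each argument is patient only when the other is stable. Its patience
rules test both arguments, and neither argument can come first in a schedule.
This is what separates it from sequencing.

\paragraph{Application to multi-actions}
Let $(A_\tau,\cdot)$ be a monoid with unit $\tau$, such as the multi-actions of
mCRL2 \cite{GM14}. Parallel composition is defined, for all
$\alpha,\beta\in A_\tau$, by
\[
\frac{x_1\trans\alpha y_1}{x_1\|x_2\trans\alpha y_1\|x_2}\qquad
\frac{x_2\trans\beta y_2}{x_1\|x_2\trans\beta x_1\|y_2}\qquad
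\frac{x_1\trans\alpha y_1\qquad x_2\trans\beta y_2}
     {x_1\|x_2\trans{\alpha\cdot\beta}y_1\|y_2}
\]
Properties (i) and (ii) of Prop.~\ref{prop:ruloids} force both arguments to
satisfy $\aleph$ and $\Lambda$, and then the third rule with $\alpha=\tau$
violates (iii). So this TSS is outside even the rooted format of \cite{FvGL19}.
However, contracting one silent premise of the third rule yields one of the
first two rules, and all other proper contractions are void. Both arguments
have unconditional patience rules, and the two criteria above apply. So the TSS
is in all four scheduled formats.

\paragraph{Application to priority and choice}
The priority operator \cite{BBK86} and alternative composition have the rules
\[
\frac{x\trans\alpha y\qquad x\ntrans\beta\ \text{ for all }\beta>\alpha}
     {\Theta(x)\trans\alpha\Theta(y)}
\qquad\qquad
\frac{x_i\trans\alpha y}{x_1+x_2\trans\alpha y}\quad(i=1,2)
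\]
As in \cite{FvGL19}, assume that $\tau>\alpha$ for each non-maximal $\alpha$.
Then $\Theta$ has an unconditional patience rule and its negative premises are
stable, so it is in all four scheduled formats. With both arguments frozen,
$+$ is in all four rooted formats. For condition~\ref{c:delay} take $v=z$, and
include the rules $\frac{z\trans\alpha y}{z\trans\alpha y}$ in $\mathcal S$.

\subsection{Correctness}\label{sec:correct}

In this section and in Sect.~\ref{sec:div} we fix $e$ and $\xi$, a TSS $P$ in
rooted scheduled $e$-format with respect to $\Lambda$, and a model of $P$. We
write $\sim$ for $\bis[\xi]{e}$ and $\sim_r$ for $\bis[\xi]{re}$, and drop $e$
from moves, guards and schedules.

\paragraph{Rules applied to moves}
A valuation $\sigma$ \emph{fits} a premise set if it satisfies the negative
premises, and $\sigma(x)\move\beta\sigma(y)$ for each positive premise
$x\trans\beta y$. Given a rule, a process $q$ \emph{passes} the guards on
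argument $i$ if they are satisfied by some valuation that maps $x_i$ to $q$. If
$\sigma$ fits the guards on $i$, then $\sigma(x_i)$ passes them. Indeed, a
$\beta$-move starts with a $\beta$-transition if $e\in\{b,\eta\}$, and also if
it starts in a stable process.

\begin{lemma}\label{lem:fire}
Let $r=\frac{H}{f(\vec x)\trans\alpha u}$ be in $P$ and let $r_D$ be non-void.
If $\sigma$ fits $H\setminus D$, then
$\sigma(f(\vec x))\move\alpha\sigma(u_D)$.
\end{lemma}

\begin{proof}
We may assume $\sigma(y)=\sigma(x_i)$ for each $x_i\trans\tau y$ in $D$, so
that $\sigma(u_D)=\sigma(u)$. For each positive premise $x\trans\beta y$ in
$H\setminus D$, let $\sigma_0(y)$ be the process reached by the
$\beta$-transition of the move $\sigma(x)\move\beta\sigma(y)$. Let $\sigma_0$
agree with $\sigma$ elsewhere. Then $\sigma_0(y)\epsarrow\sigma(y)$ for all
$y$, and $\sigma_0=\sigma$ if $e\in\{b,d\}$. Moreover $\sigma_0$ satisfies
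$H^s$.

If $e\in\{b,\eta\}$, then $\sigma_0$ satisfies $H\setminus D$, so
$\sigma(f(\vec x))\trans\alpha\sigma_0(u)$ by condition~\ref{c:contract}.

If $e\in\{d,w\}$, take a set $\mathcal S$ as in Def.~\ref{def:delayable} that
contains $r_D$. Consider any rule $\frac{K}{t\trans\gamma t'}$ in $\mathcal S$
and any valuation $\rho$ satisfying its negative premises. Suppose that for
each positive premise $\pi=(x\trans\beta y)$ there is a path from $\rho(x)$ to
$\rho(y)$ of $n_\pi$ $\tau$-transitions followed by a $\beta$-transition, and
that $N=\sum_\pi n_\pi$ is finite. We show
$\rho(t)\epsarrow\trans\gamma\rho(t')$ by induction on $N$. For $N=0$ this
holds because the rule is derivable. Otherwise pick $\pi$ with $n_\pi>0$. Then
$\rho(x)$ is not stable, so $\pi$ is loose. Take $z$, $v$ and the two rules of
Def.~\ref{def:delayable}, and let $\rho(z)$ be the process after the first
transition of the path. For both rules the sum is below $N$, so
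$\rho(t)\epsarrow\trans\tau\rho(v)\epsarrow\trans\gamma\rho(t')$. This applies
to $r_D$ and $\sigma_0$, because stable premises have $n_\pi=0$ and there are
finitely many loose ones. Hence
$\sigma(f(\vec x))\epsarrow\trans\alpha\sigma_0(u)$.

Finally, if $e\in\{\eta,w\}$, condition~\ref{c:eta} lets us execute the paths
$\sigma_0(y)\epsarrow\sigma(y)$ inside $u$, one occurrence at a time. So
$\sigma_0(u)\epsarrow\sigma(u)$.
\end{proof}

\paragraph{The congruence closure}
Let $\rrel$ be the least relation that contains $\sim_r$ and is closed under
all operators. For a relation $\crel$, write $\vec p\crel^f\vec q$ if
$p_i\crel q_i$ for the liquid arguments $i$ of $f$ and $p_i\rrel q_i$ for the
frozen ones. Define
\[
{\brel_0}={\sim}\cup{\rrel}\qquad
{\brel_{n+1}}={\brel_n}\cup\{(f(\vec p),f(\vec q))\mid\vec p\brel_n^f\vec q\}
\qquad {\brel}=\bigcup_n{\brel_n}
\]
These relations are symmetric. Since arities are finite, $\vec p\brel^f\vec q$
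implies $f(\vec p)\brel f(\vec q)$. Our aim is to show
${\brel}\subseteq{\sim}$. For each rule $\frac{H}{f(\vec x)\trans\alpha u}$ in
$P$, condition~\ref{c:type} and induction on $u$ yield:
\begin{equation}\label{eq:target}
\text{if }\rho(\vec x)\brel^f\sigma(\vec x)\text{ and }\rho(y)\brel\sigma(y)
\text{ for all successor variables }y,\text{ then }\rho(u)\brel\sigma(u).
\end{equation}
Call $p$ and $q$ \emph{aligned} if each transition $p\trans\alpha p'$ is
answered by a move $q\move\alpha q'$ with $p'\brel q'$, and vice versa. Of two
aligned processes, either both are stable or neither is.

\begin{lemma}\label{lem:premises}
Let $H$ be the premise set of a rule in $P$, let $\rho$ satisfy $H_i$, and let
$\rho(x_i)$ be aligned with $q$. Then some $\sigma$ with $\sigma(x_i)=q$ fits
$H_i$ and has $\rho(y)\brel\sigma(y)$ for the successor variables $y$ of $H_i$.
\end{lemma}

\begin{proof}
Alignment supplies the $\sigma(y)$. Suppose that $x_i\ntrans\gamma$ is in $H_i$
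while $q$ has a $\gamma$-transition. Then $\rho(x_i)$ has a $\gamma$-move. If
$e\in\{d,w\}$, then $\rho(x_i)$ is stable, by condition~\ref{c:delay}. So for
every $e$ the move starts with a $\gamma$-transition, a contradiction.
\end{proof}

\begin{lemma}\label{lem:aligned}
If $p\rrel q$, then $p$ and $q$ are aligned.
\end{lemma}

\begin{proof}
We use induction on the generation of $\rrel$. For $p\sim_r q$ the claim holds
since ${\sim}\subseteq{\brel}$. Let $p=f(\vec p)$ and $q=f(\vec q)$, where each
$p_i$ is $\rrel$-related to and aligned with $q_i$. Let
$p\trans\alpha\rho(u)$ by a rule with premises $H$. Applying
Lem.~\ref{lem:premises} to each $i$ gives a $\sigma$ with
$\sigma(\vec x)=\vec q$ that fits $H$. Then $q\move\alpha\sigma(u)$ by
Lem.~\ref{lem:fire}, and $\rho(u)\brel\sigma(u)$ by \eqref{eq:target}. The
other direction is symmetric.
\end{proof}

\paragraph{Running a schedule}
Call a pair $p\brel q$ \emph{good} if every transition of $p$ is answered by
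$q$ as in (T), and if moreover, in case $p$ is stable, $q\epsarrow q_1$ for
some $q_1$ aligned with $p$ such that $p\brel q_1$.

\begin{lemma}\label{lem:match}
Let $\vec p\brel^f\vec q$, with $(p_i,q_i)$ good for each liquid $i$. Let
$\frac{H}{f(\vec x)\trans\alpha u}$ be in $P$, and let $\rho$ satisfy $H$ with
$\rho(\vec x)=\vec p$. Then there are a valuation $\sigma$ and a set
$D\subseteq H$ of silent premises such that:
\begin{itemize}
\item $\vec p\brel^f\sigma(\vec x)$, and $\rho(y)\brel\sigma(y)$ for all
successor variables $y$;
\item $\sigma$ fits $H\setminus D$, and $\sigma(y)=\sigma(x_i)$ for each
$x_i\trans\tau y$ in $D$;
\item $\sigma(\vec x)=\vec q$ or $f(\vec q)\tplus\sigma(f(\vec x))$.
\end{itemize}
\end{lemma}

\begin{proof}
We define $\sigma$ one argument at a time. If $i$ is untested, let
$\sigma(x_i)=q_i$. If $i$ is frozen, let $\sigma(x_i)=q_i$ and apply
Lems.~\ref{lem:aligned} and~\ref{lem:premises}. If $i$ is liquid and $H$
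contains $x_i\ntrans\tau$, then $p_i$ is stable. Goodness gives
$q_i\epsarrow\sigma(x_i)$ with $\sigma(x_i)$ aligned with and $\brel$-related
to $p_i$, and we apply Lem.~\ref{lem:premises}. By condition~\ref{c:one}, in
the remaining case $H_i=\{x_i\trans\beta y\}$. Then (T), applied to
$p_i\trans\beta\rho(y)$, gives $q_i\epsarrow\sigma(x_i)$ and a process
$\sigma(y)$, with $p_i\brel\sigma(x_i)$ and $\rho(y)\brel\sigma(y)$. Either
$\sigma(x_i)\move\beta\sigma(y)$, or $\beta=\tau$ and $\sigma(y)=\sigma(x_i)$.
In the latter case we put the premise in $D$. This establishes the first two
claims.

Since $D$ contains no guards, each $\sigma(x_i)$ passes the guards on $i$. Let
$i_1,\dots,i_k$ be a schedule. Starting in $f(\vec q)$, execute the paths
$q_{i_m}\epsarrow\sigma(x_{i_m})$ for $m=1,\dots,k$ in turn. At stage $m$, the
frozen arguments and $i_1,\dots,i_{m-1}$ have their values under $\sigma$. So
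they pass their guards, and $f$ follows each $\tau$-transition of argument
$i_m$. This gives the third claim.
\end{proof}

\begin{proposition}\label{prop:transfer}
The relation $\brel$ satisfies (T) and is stability-respecting, and all its
pairs are good.
\end{proposition}

\begin{proof}
We prove by induction on $n$ that for all $p\brel_n q$:
\begin{itemize}
\item[(a)] each transition of $p$ is answered by $q$ as in (T), with respect to
$\brel$;
\item[(b)] if $p$ is stable, then $q\epsarrow q'$ for a stable $q'$ with
$p\brel_n q'$.
\end{itemize}
By (a), stable $\brel_n$-related processes are aligned. So (a) and (b) together
imply that the pairs in $\brel_n$ are good.

For $n=0$ use Lems.~\ref{lem:basic} and~\ref{lem:aligned}. For the induction
step, let $p=f(\vec p)$ and $q=f(\vec q)$ with $\vec p\brel_n^f\vec q$.

(a) Let $p\trans\alpha\rho(u)$ by a rule $r$. Take $\sigma$ and $D$ from
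Lem.~\ref{lem:match}, and let $q_1=\sigma(f(\vec x))$ and
$q'=\sigma(u)=\sigma(u_D)$. Then $q\epsarrow q_1$ and $p\brel q_1$, and
$\rho(u)\brel q'$ by \eqref{eq:target}. If $r_D$ is void, then $\alpha=\tau$
and $q'=q_1$. Otherwise $q_1\move\alpha q'$ by Lem.~\ref{lem:fire}.

(b) Let $p$ be stable. Among the tuples $\vec q\,'$ with
$q\epsarrow f(\vec q\,')$ and $\vec p\brel_n^f\vec q\,'$, choose one for which
\[
S=\{i\mid i\text{ is liquid and both }p_i\text{ and }q_i'\text{ are stable}\}
\]
is as large as possible. It suffices to show that $f(\vec q\,')$ is stable.
Suppose it has a $\tau$-transition, by a rule $r$ with premises $H$. For $i$
frozen or in $S$, the processes $q_i'$ and $p_i$ are aligned. So by
Lem.~\ref{lem:premises}, some $\sigma$ with $\sigma(\vec x)=\vec p$ fits $H_i$
for all such $i$.

If all tested liquid arguments are in $S$, then $\sigma$ fits $H$. By
Lem.~\ref{lem:fire}, $p$ has a $\tau$-move, which is impossible. Otherwise let
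$i$ be the first argument outside $S$ in a schedule of $r$. Both $\vec p$ and
$\vec q\,'$ pass the guards on the earlier and the frozen arguments. So both
$f(\vec p)$ and $f(\vec q\,')$ follow every $\tau$-path of their $i$th
argument. Hence $p_i$ is stable. By induction $q_i'\epsarrow q_i''$ for a
stable $q_i''$ with $p_i\brel_n q_i''$. Replacing $q_i'$ by $q_i''$ enlarges
$S$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:stable}
Let $e\in\{b,\eta,d,w\}$ and $\xi=s$, and let $P$ be in rooted scheduled
$e$-format with respect to $\Lambda$. In every model of $P$:
\begin{enumerate}
\item $\bis[\xi]{re}$ is a congruence;
\item $f(\vec p)\bis[\xi]{e}f(\vec q)$ whenever $p_i\bis[\xi]{e}q_i$ for all
liquid $i$ and $p_i\bis[\xi]{re}q_i$ for all frozen $i$.
\end{enumerate}
In particular, if $P$ is in scheduled $e$-format, then $\bis[\xi]{e}$ is a
congruence.
\end{theorem}

\begin{proof}
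By Prop.~\ref{prop:transfer}, $\brel$ is $(e,\xi)$-admissible. So
${\brel}\subseteq{\sim}$ by Lem.~\ref{lem:basic}, which gives the second claim.
It follows that aligned processes are related by $\sim_r$. Hence
${\rrel}\subseteq{\sim_r}$ by Lem.~\ref{lem:aligned}, which gives the first.
\end{proof}

\section{Divergence-preserving semantics as congruences}\label{sec:div}

Prop.~\ref{prop:transfer} was proved for every $\xi$, so only divergence
remains. The construction in Lem.~\ref{lem:match} answers a $\tau$-transition
by an empty path only if that transition comes from a patience rule. An
infinite sequence of such transitions contains a divergence of one of the
arguments, to which induction applies.

\begin{proposition}\label{prop:div}
Let $\xi\in\{\Delta\top,\Delta\}$, let $p^0\brel q$, and let
$p^0\trans\tau p^1\trans\tau\cdots$ be infinite. Then
\begin{itemize}
\item[(a)] $q\tplus q'$ with $p^k\brel q'$ for some $k$, or
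\item[(b)] $\xi=\Delta\top$ and $q$ is divergent.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on the $n$ with $p^0\brel_n q$. If $p^0\sim q$, apply
Lem.~\ref{lem:basic}. If $p^0\rrel q$, then (a) holds with $k=1$, by
Lem.~\ref{lem:aligned}. Now let $p^0=f(\vec p^{\,0})$ and $q=f(\vec q)$ with
$\vec p^{\,0}\brel_n^f\vec q$, and assume that (a) fails.

We construct tuples $\vec p^{\,k}$ with $p^k=f(\vec p^{\,k})$ and
$\vec p^{\,k}\brel^f\vec q$. Given $\vec p^{\,k}$, let the transition to
$p^{k+1}=\rho(u)$ be due to a rule $r$ and a valuation $\rho$ with
$\rho(\vec x)=\vec p^{\,k}$. All pairs in $\brel$ are good, so
Lem.~\ref{lem:match} provides $\sigma$ and $D$, and $p^{k+1}\brel\sigma(u)$ by
\eqref{eq:target}. If $r_D$ were non-void, then $q\tplus\sigma(u)$ by
Lem.~\ref{lem:fire}. If $r_D$ were void and $\sigma(\vec x)\neq\vec q$, then
$q\tplus\sigma(f(\vec x))=\sigma(u)$. Either would give (a). So $r_D$ is void
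and $\sigma(\vec x)=\vec q$.

Thus $r$ is a patience rule, with a target $f(\vec z)$ such that
$\sigma(\vec z)=\vec q$. By condition~\ref{c:type} it advances only liquid
arguments. So $\vec p^{\,k+1}=\rho(\vec z)$ satisfies
$\vec p^{\,k+1}\brel^f\vec q$. Moreover $\vec q$ passes all guards of $r$, and
each argument $i$ advanced by $r$ occurs in its schedule. Therefore
\begin{equation}\label{eq:follow}
f(\vec q)\text{ follows every $\tau$-path of }q_i.
\end{equation}

Each of the infinitely many steps advances an argument, so some liquid argument
$i$ is advanced infinitely often. Then the processes $p_i^k$ make up an
infinite $\tau$-path from $p_i^0$, and \eqref{eq:follow} holds for $i$. Apply
the induction hypothesis to $p_i^0\brel_n q_i$. Suppose it yields
$q_i\tplus q_i'$ with $p_i^k\brel q_i'$, and let $\vec q\,'$ be $\vec q$ with
$q_i'$ in place of $q_i$. Then $q\tplus f(\vec q\,')$ by \eqref{eq:follow}, and
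$p^k\brel f(\vec q\,')$. This is (a), contrary to our assumption. So
$\xi=\Delta\top$ and $q_i$ is divergent. By \eqref{eq:follow}, so is $q$.
\end{proof}

\begin{theorem}\label{thm:div}
Thm.~\ref{thm:stable} also holds for $\xi=\Delta\top$ and for $\xi=\Delta$.
\end{theorem}

\begin{proof}
For $\xi=\Delta$, Prop.~\ref{prop:div} says that $\brel$ satisfies (Div). For
$\xi=\Delta\top$, let $p\brel q$ with $p$ divergent, and apply
Prop.~\ref{prop:div} repeatedly, continuing with $p^k\brel q'$ whenever (a)
holds. Either this goes on forever, or $q$ reaches a divergent process by
$\tau$-transitions. In both cases $q$ is divergent. So $\brel$ is
$(e,\xi)$-admissible, and we conclude as for Thm.~\ref{thm:stable}.
\end{proof}

For $e=b$, these two theorems and Props.~\ref{prop:ruloids}
and~\ref{prop:contains} imply the six congruence theorems of \cite{FvGL19}. For
$e\in\{\eta,d,w\}$ they provide the formats conjectured there.

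\section{Optimality of the branching format}

Sect.~\ref{sec:undec} shows that no decidable format is exact. In
Sect.~\ref{sec:exposure} we introduce exposure, and in Sect.~\ref{sec:necessity}
we derive the conditions of the $b$-format from the compositionality of exposed
TSSs.

\subsection{No decidable format is exact}\label{sec:undec}

\begin{proposition}\label{prop:undec}
For each equivalence of Def.~\ref{def:bis}, the set of finite TSSs for which it
is a congruence is not recursively enumerable.
\end{proposition}

\begin{proof}
Given a deterministic two-counter machine, we build a finite TSS. It has a
constant $\nil$ without transitions, prefixing with the rules
$\alpha.x\trans\alpha x$, and constants $\Omega$ and $\mathbf z$ with
$\Omega\trans\tau\Omega$ and $\mathbf z\trans{\it zero}\mathbf z$. Each
instruction $\ell$ becomes a binary symbol. An increment of the first counter
gets the first rule below, a test-and-decrement of it gets the next two, and
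the second counter is treated symmetrically.
\[
\ell(x_1,x_2)\trans\tau\ell'({\it dec}.x_1,x_2)\qquad
\frac{x_1\trans{\it dec}y}{\ell(x_1,x_2)\trans\tau\ell'(y,x_2)}\qquad
\frac{x_1\trans{\it zero}y}{\ell(x_1,x_2)\trans\tau\ell''(y,x_2)}
\]
A halting instruction gets the rule $\ell(x_1,x_2)\trans h\nil$. Let
$m=\ell_0(\mathbf z,\mathbf z)$, with $\ell_0$ the initial instruction. Add
unary symbols $f$ and $g$ with
\[
\frac{x\trans a y}{g(x)\trans a f(y)}\qquad\qquad f(x)\trans a\Omega
\qquad\qquad\frac{x\ntrans a}{f(x)\trans a m}\ (*)
\]
Finally, give all arguments of $f$, $g$ and the instructions an unconditional
patience rule. Without $(*)$ this TSS is in scheduled $w$-format, by the
criteria after Def.~\ref{def:format}.

If the machine does not halt, then $m$ is strongly bisimilar to $\Omega$. The
quotient of the term model is then a model of the TSS without $(*)$, so all our
equivalences are congruences. If the machine halts, then $g(a.\tau.a.\nil)$ can
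eventually perform $h$, whereas $g(a.a.\nil)$ cannot. All our equivalences
identify the two arguments, so none is a congruence. Non-halting is not
recursively enumerable, and the claim follows.
\end{proof}

\subsection{Exposure}\label{sec:exposure}

Whether $(*)$ is harmless depends on the behaviour of the terms $m$ and
$\Omega$, and not on the shape of the rules. The following transformation
removes this dependence. Its first and last steps are borrowed from the
conversion to abstraction-free TSSs in \cite[Sect.~5.2]{FvGL19}.

\begin{definition}\label{def:exposure}
Let $P$ be a TSS over $\Sigma$ and $A$, and let $G$ be an LTS, possibly with
visible actions outside $A$. The \emph{exposure} $\E(P,G)$ is obtained from $P$
as follows, where $\iota$ and the $f_i$ are fresh visible actions.
\begin{enumerate}
\item In each rule that is not a patience rule, a label $\tau$ in the
conclusion is replaced by $\iota$.
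\item For each $f\in\Sigma$ we add the premise-free rule
$f(\vec x)\trans{f_0}f(\vec x)$, and for each argument $i$ the premise-free
rule $f(\vec x)\trans{f_i}x_i$.
\item The processes of $G$ are added as fresh constants, and its transitions as
premise-free rules.
\end{enumerate}
A class of TSSs is \emph{closed under exposure} if with $P$ it contains every
$\E(P,G)$.
\end{definition}

The GSOS part of the format of \cite{FvGL19} is closed under exposure, since
that format admits the added rules and constrains conclusion labels only in
patience rules. The same holds for our format.

\begin{lemma}\label{lem:closed}
If $P$ is equivalent to a TSS in rooted scheduled $b$-format with respect to
$\Lambda$, then so is $\E(P,G)$.
\end{lemma}

\begin{proof}
Whether a GSOS rule is a patience rule is not affected by adding premises, nor
by the renamings of successor variables used in derivations. So step~1 turns
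GSOS rules derivable from $P$ into rules derivable from $\E(P,G)$. In
particular, equivalent TSSs have equivalent exposures, and schedules remain
schedules. A non-void contraction of $r$ is a patience rule iff $r$ is, so
step~1 gives both the same label, and condition~\ref{c:contract} is preserved.
Conditions \ref{c:type} and~\ref{c:one} are not affected. The added rules have
no premises and satisfy condition~\ref{c:type}.
\end{proof}

From now on $\approx$ denotes $\bis[s]{b}$ on the term model of $\E(P,G)$. In
this model, each $\tau$-transition of a term $f(\vec p)$ with $f\in\Sigma$ is
due to a patience rule. So it preserves $f$ and lets one or more arguments
perform a $\tau$-transition.

\begin{lemma}\label{lem:structure}
If $f(\vec p)\approx q$ with $f\in\Sigma$, then $q=f(\vec q)$ with
$p_i\approx q_i$ for all $i$. Consequently, let $u,v$ be terms over $\Sigma$
and $\rho,\sigma$ valuations into $G$ with $\rho(u)\approx\sigma(v)$. Then $u$
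and $v$ differ only in their variables, and variables in the same position have
equivalent values.
\end{lemma}

\begin{proof}
The term $q$ can perform $f_0$ after some $\tau$-transitions, so it has the
form $f(\vec q)$. The answer to $f(\vec p)\trans{f_i}p_i$ shows that
$q_i\epsarrow q_i'\approx p_i$ for some $q_i'$. Symmetrically,
$p_i\epsarrow p_i'\approx q_i$. So $p_i\approx q_i$ by Lem.~\ref{lem:basic}.
The consequence follows by induction on $u$.
\end{proof}

\subsection{Necessity of the conditions}\label{sec:necessity}

Fix $P$ and $\Lambda$. In the four lemmas of this section, derivability refers
to $P$, all rules are GSOS rules with source $f(\vec x)$, and we assume:
\begin{itemize}
\item[(C)] For each LTS $G$, each $f\in\Sigma$ and all tuples $\vec p,\vec q$
in $G$ with $p_i\bis[\Delta]{b}q_i$ for liquid $i$ and $p_i=q_i$ for frozen
$i$, we have $f(\vec p)\approx f(\vec q)$ in $\E(P,G)$.
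\end{itemize}
This combines the finest of the three equivalences on the arguments with the
coarsest on the results.

We translate between tuples of processes and premise sets. The \emph{diagram}
$L(\vec q)$ of a tuple in $G$ is the complete premise set with one premise
$x_i\trans\beta y$ for each transition $q_i\trans\beta q'$ with
$\beta\in A_\tau$, and otherwise only negative premises. It comes with a
valuation $\kappa$, which maps $x_i$ to $q_i$ and $y$ to $q'$. A transition of
$f(\vec q)$ in $\E(P,G)$ with a label in $A_\tau\cup\{\iota\}$ stems from a
rule of $P$. So it leads to $\kappa(v)$ for a derivable rule
$\frac{L(\vec q)}{f(\vec x)\trans\alpha v}$, and this is a patience rule iff
the transition is labelled $\tau$.

Conversely, a complete premise set $K$ yields an LTS $G_K$. It has a process
$[x]$ for each source or successor variable $x$, and a transition
$[x_i]\trans\beta[y]$ for each premise $x_i\trans\beta y$. In addition, each
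process has a loop labelled with its own fresh visible action. The valuation
$[\cdot]$ satisfies $K$, and we identify $L([\vec x])$ with $K$. The loops make
the processes of $G_K$ pairwise inequivalent.

\begin{lemma}\label{lem:probe}
Let $\vec p,\vec q$ be as in (C). Let $r=\frac{K}{f(\vec x)\trans\alpha u}$ be
derivable, and let $\rho$ be a valuation into $G$ that satisfies $K$, with
$\rho(\vec x)=\vec p$. If $r$ is a patience rule, assume
$\rho(u)\not\approx f(\vec p)$. Then there is a path
$f(\vec q)\epsarrow f(\vec q\,')$ along which each argument stays in its
$\approx$-class, and a derivable rule
$r'=\frac{L(\vec q\,')}{f(\vec x)\trans\alpha v}$ with
$\kappa(v)\approx\rho(u)$. No contraction of $r'$ with target $u$ is void.
\end{lemma}

\begin{proof}
In $\E(P,G)$ there is a transition from $f(\vec p)$ to $\rho(u)$. It is
labelled $\tau$ only if $r$ is a patience rule, and then it leaves the class of
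$f(\vec p)$. So by (C) and (T) we have
$f(\vec q)\epsarrow f(\vec q\,')\approx f(\vec p)$, followed by a transition
with the same label to a term equivalent to $\rho(u)$. This transition yields
$r'$, which is a patience rule iff $r$ is. By Lem.~\ref{lem:structure},
$q_i'\approx p_i\approx q_i$, so by Lem.~\ref{lem:basic} each argument stays in
its class. If a contraction of $r'$ with target $u$ were void, then $r$ would
be a patience rule with target $f(\vec x)$, which is impossible.
\end{proof}

The next lemma expresses that an operator cannot rely on the absence of a
transition in an unstable argument, nor on the presence of a $\tau$-transition.

\begin{lemma}\label{lem:contract}
Let $r=\frac{K}{f(\vec x)\trans\alpha u}$ be derivable, with $K$ complete. Let
$W$ be a set of arguments that each have a silent premise in $K$, and let $D$
be a set of silent premises on $W$ such that $r_D$ is non-void. Then $r_D$ is
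derivable, even after deleting all its negative premises on $W$.
\end{lemma}

\begin{proof}
Let $K'$ be any completion of the remaining premises. Extend $G_{K'}$ with a
process $p_i$ for each $i\in W$. Its transitions are $p_i\trans\tau[x_i]$, and
$p_i\trans\beta[y]$ for each $x_i\trans\beta y$ in $K\setminus D$. The latter
are also available in $[x_i]$, and there are no infinite $\tau$-paths, so
$p_i\bis[\Delta]{b}[x_i]$. For $i\notin W$ let $p_i=[x_i]$.

Let $\rho(\vec x)=\vec p$, let $\rho(y)=[x_i]$ for each $x_i\trans\tau y$ in
$D$, and let $\rho(y)=[y]$ for the other successor variables. For $i\in W$, the
initial actions of $p_i$ are exactly the labels of the positive premises in
$K_i$. For $i\notin W$ we have $K_i\subseteq K'$. So $\rho$ satisfies $K$. If
$r$ is a patience rule, then it advances some $i$ by a premise
$x_i\trans\tau z_i$ outside $D$, because $r_D$ is non-void. Since
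$[z_i]\not\approx p_i$, Lem.~\ref{lem:structure} gives
$\rho(u)\not\approx f(\vec p)$.

Apply Lem.~\ref{lem:probe} with $\vec q=[\vec x]$. Each $\tau$-transition of
$[x_i]$ leaves its class, so $\vec q\,'=[\vec x]$. Thus
$\frac{K'}{f(\vec x)\trans\alpha v}$ is derivable for some $v$ with
$\kappa(v)\approx\rho(u)$. Since the processes of $G_{K'}$ are pairwise
inequivalent, Lem.~\ref{lem:structure} gives $v=u_D$. As $K'$ was arbitrary,
the claim follows.
\end{proof}

Next we show that at most one transition of an unstable argument can matter.

\begin{lemma}\label{lem:single}
Let $r=\frac{K}{f(\vec x)\trans\alpha u}$ be derivable, with $K$ complete, and
let $W$ be the set of arguments with a silent premise in $K$. Then there are
positive premises $\pi_i\in K_i$, for $i\in W$, such that replacing each of
these $K_i$ by $\{\pi_i\}$ yields a derivable GSOS rule.
\end{lemma}

\begin{proof}
Extend $G_K$ as follows for each $i\in W$. Add a $\tau$-loop to $[x_i]$. For
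each positive premise $\pi=(x_i\trans\beta y)$ in $K_i$ add a process $c_\pi$.
It has the transition $c_\pi\trans\beta[y]$, a loop with the same fresh action
as $[x_i]$, and transitions $c_\pi\trans\tau c_{\pi'}$ for all positive
$\pi'\in K_i$, including $\pi$. The equivalence that identifies $[x_i]$ with
these $c_\pi$, for each $i\in W$, is a branching bisimulation. It is
divergence-preserving, since all identified processes have a $\tau$-loop. The
valuation $[\cdot]$ still satisfies $K$, and the processes $[x]$ are still
pairwise inequivalent.

Apply Lem.~\ref{lem:probe} with $\vec p=[\vec x]$, taking for $q_i$ some
$c_\pi$ with $\pi\in K_i$ if $i\in W$, and $[x_i]$ otherwise. Then
$q_i'=c_{\pi_i}$ for some $\pi_i\in K_i$ if $i\in W$, and $q_i'=[x_i]$
otherwise. With suitable names for the variables, $L(\vec q\,')$ agrees with
$K$ outside $W$. On $W$ it consists of the $\pi_i$, a set $D$ of silent
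premises for the $\tau$-transitions among the processes $c_\pi$, and negative
premises. By Lem.~\ref{lem:structure}, the target $v$ of $r'$ satisfies
$v_D=u$. Now apply Lem.~\ref{lem:contract} to $r'$, $W$ and $D$.
\end{proof}

To find a schedule, we put a $\tau$ in front of each tested liquid argument and
record the order in which the operator consumes them.

\begin{lemma}\label{lem:normal}
Let $\frac{K}{f(\vec x)\trans\alpha u}$ be derivable, with $K$ complete. Then
for some $H\subseteq K$ the rule $r=\frac{H}{f(\vec x)\trans\alpha u}$ is a
derivable GSOS rule that satisfies conditions \ref{c:one}--\ref{c:sched} of
Def.~\ref{def:format} for $e=b$.
\end{lemma}

\begin{proof}
Consider the sets $H\subseteq K$ that yield a derivable GSOS rule, satisfy
condition~\ref{c:one}, and have $H_i=K_i$ whenever $i$ is frozen or $H$
contains $x_i\ntrans\tau$. One exists by Lem.~\ref{lem:single}. Choose one for
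which the set $I$ of tested liquid arguments is as small as possible.

\emph{Condition~\ref{c:contract}.} Let $r_D$ be non-void, and let $W$ be the
set of arguments with a premise in $D$. Let $K'$ be a completion of
$H\setminus D$, which we may assume avoids the successor variables of $D$. Let
$K''$ agree with $K'$ outside $W$, and let it consist on each $i\in W$ of $H_i$
and the premises $x_i\ntrans a$ for all $a\in A$. This is a completion of $H$.
Lem.~\ref{lem:contract}, applied to $K''$, $W$ and $D$, shows that
$f(\vec x)\trans\alpha u_D$ is derivable from the part of $K'$ outside $W$. As
$K'$ was arbitrary, $r_D$ is derivable.

\emph{Condition~\ref{c:sched}.} Let $M$ be the completion of $H$ that adds one
silent premise for each liquid $i$ without a premise $x_i\ntrans\tau$, and
otherwise adds only negative premises. Extend $G_M$ with a process $q_i$ for
each $i\in I$, whose only transition is $q_i\trans\tau[x_i]$. Then
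$q_i\bis[\Delta]{b}[x_i]$. Let $q_i=[x_i]$ for $i\notin I$.
Lem.~\ref{lem:probe}, with $\vec p=[\vec x]$, gives a path
\[
f(\vec q)=f(\vec q^{\,0})\trans\tau\cdots\trans\tau f(\vec q^{\,k})
\]
and a derivable rule $r'=\frac{L(\vec q^{\,k})}{f(\vec x)\trans\alpha v}$. The
arguments stay in their classes, so each step takes some arguments $i\in I$
from $q_i$ to $[x_i]$ and leaves the others alone. Let $I_j$ be the set of
arguments that have moved in the first $j$ steps. The diagram
$L(\vec q^{\,j})$ agrees with $M$, except that on each $i\in I\setminus I_j$ it
has one new silent premise and otherwise only negative premises. Below we apply
Lem.~\ref{lem:contract} to these diagrams, taking for $W$ all arguments with a
silent premise.

First let $D$ consist of the silent premises of $L(\vec q^{\,k})$ that are not
in $H$. By Lem.~\ref{lem:structure}, $v_D=u$. So Lem.~\ref{lem:contract},
applied to $r'$, shows that $r$ remains a derivable GSOS rule when the $H_i$
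with $i\in I\setminus I_k$ are deleted. By minimality, $I_k=I$.

Now let $i\in I_{j+1}\setminus I_j$. The step from $f(\vec q^{\,j})$ yields a
derivable patience rule with premises $L(\vec q^{\,j})$ that advances $i$.
Contract all its silent premises except the one on $i$. The new target advances
only $i$, so this contraction is non-void. By Lem.~\ref{lem:contract}, $i$ is
patient under the non-silent premises of $H$ on $I_j$ and on the frozen
arguments. So listing $I$ in the order in which its members move, with ties
broken arbitrarily, gives a $b$-schedule of $r$.
\end{proof}

\begin{theorem}\label{thm:exact}
Let $P$ be a TSS whose rules satisfy condition~\ref{c:type} of
Def.~\ref{def:format} with respect to $\Lambda$; this is automatic if all
arguments are liquid. For each $\xi\in\{s,\Delta\top,\Delta\}$ the following
are equivalent.
\begin{enumerate}
\item $P$ is equivalent to a TSS in rooted scheduled $b$-format with respect to
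$\Lambda$.
\item For each LTS $G$, all operators of $\E(P,G)$ preserve $\bis[\xi]{b}$ in
their liquid arguments, in the term model.
\end{enumerate}
For finite $P$ these properties are decidable.
\end{theorem}

\begin{proof}
The first implies the second by Lem.~\ref{lem:closed} and
Thms.~\ref{thm:stable} and~\ref{thm:div}.

For the converse, call a GSOS rule a \emph{candidate} if it arises from a rule
of $P$ by passing to a minimal completion and then deleting premises.
Candidates inherit condition~\ref{c:type}. Let $Q$ consist of the candidates
that are derivable from $P$ and satisfy conditions \ref{c:one}--\ref{c:sched},
with derivability read in $P$. The second property implies (C), by the
inclusions in Lem.~\ref{lem:basic}. So by Lem.~\ref{lem:normal}, each rule of
$P$ is derivable from $Q$. Then $P$ and $Q$ are equivalent. Hence they have the
same derivable GSOS rules, and $Q$ is in the format.

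This also shows that both properties hold iff each rule of $P$ is derivable
from $Q$. For finite $P$ there are finitely many candidates up to renaming, so
this can be decided.
\end{proof}

\begin{corollary}\label{cor:largest}
Among the classes of TSSs that are closed under exposure, $\bis[s]{b}$,
$\bis[\Delta\top]{b}$ and $\bis[\Delta]{b}$ have the same congruence formats.
There is a largest one. It consists of the TSSs that are equivalent to a TSS in
scheduled $b$-format.
\end{corollary}

\begin{proof}
This class is closed under exposure by Lem.~\ref{lem:closed}, and it is a
congruence format for all three equivalences by Thms.~\ref{thm:stable}
and~\ref{thm:div}. By Thm.~\ref{thm:exact}, it contains every class that is
closed under exposure and is a congruence format for one of them.
\end{proof}

Some closure assumption is needed for the three equivalences to share their
formats.

\begin{example}
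Take $\nil$, prefixing, and a unary $f$ with an unconditional patience rule and
the rule $\frac{x\trans\tau y}{f(x)\trans\tau f(x)}$. This operator deletes all
visible transitions and adds a $\tau$-loop to each unstable process. Both
operations preserve $\bis[s]{b}$, which is therefore a congruence. But
$\tau.\nil\bis[\Delta]{b}\nil$, while $f(\tau.\nil)$ is divergent and $f(\nil)$
is not. So neither $\bis[\Delta]{b}$ nor $\bis[\Delta\top]{b}$ is a congruence.
\end{example}

\section{Related work}

The closest work is \cite{FvGL19}. From it we take the treatment of stable
arguments in condition~\ref{c:one}, and the idea of renaming $\tau$ outside
patience rules. There the renaming serves to lift a format from stability to
divergence, under hypotheses that include closure of the format under their
conversion. Here it serves to prove necessity, and Cor.~\ref{cor:largest} gives
a lifting result in both directions.

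{\sc Bloom} \cite{Blo95} and {\sc van Glabbeek} \cite{vGl11} gave formats
without negative premises for weak semantics that ignore stability and
divergence. Formats with negative premises followed for branching and
$\eta$-bisimilarity in \cite{Fok00,FvGdW12}, and for delay and weak
bisimilarity in \cite{FvG17}. Our use of a rooted and an unrooted congruence
closure follows \cite{Fok00,vGl11}. Condition~\ref{c:eta} is a conditional form
of the requirement in \cite{vGl11,FvGdW12} that successor variables end up in
patient positions. Condition~\ref{c:delay} and the induction in
Lem.~\ref{lem:fire} adapt the delay resistance of \cite{FvG17}, and we do not
claim that our condition subsumes that notion. The two-tiered formats of
\cite{vGl11}, in which an operator may abbreviate a term, are not closed under
exposure and so fall outside Cor.~\ref{cor:largest}.

Conditional patience rules appear in the work of {\sc Ulidowski} with
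{\sc Phillips} \cite{UP02} and with {\sc Yuen} \cite{UY00}. Their rules are
ordered by priority, and under certain conditions a patience rule may lie below
other rules. Those formats concern convergent semantics, which treat divergence
differently from the equivalences of Def.~\ref{def:bis}.

For weak bisimilarity and positive rules, the principle that rules should
remain valid for weak transitions underlies the lax models of \cite{BPPR15} and
the criteria of \cite{TWNDP21}. Lem.~\ref{lem:fire} and our contraction
condition are in that spirit. Case distinctions on initial actions, as in
Def.~\ref{def:derivable}, are used for comparing GSOS rules in \cite{ACI10}.

\section{Conclusions}

We replaced unconditional patience by schedules, and the ban on $\tau$-premises
by closure under contraction. This enlarges the format of \cite{FvGL19}, brings
sequencing and multi-actions within reach, and leads to congruence formats for
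the stability-respecting and divergence-preserving variants of $\eta$-, delay
and weak bisimilarity. For the unrooted branching semantics the format cannot
be enlarged further without giving up closure under exposure.

Several questions remain. We have no converse for $\eta$-, delay and weak
bisimilarity. There a rule can be harmless because it merely shortcuts a
sequence of transitions, so a converse would need a coarser equivalence on
TSSs. In the rooted case, Thm.~\ref{thm:exact} assumes condition~\ref{c:type}
and does not show it to be necessary. Finally, we have not treated recursion
operators, nor the convergent semantics that \cite{FvGL19} also leaves open.

\begin{thebibliography}{99}
\small
\bibitem{ACI10} L. Aceto, M. Cimini and A. Ing\'olfsd\'ottir. A
bisimulation-based method for proving the validity of equations in GSOS
languages. arXiv:1002.2864, 2010.
\bibitem{BBK86} J.C.M. Baeten, J.A. Bergstra and J.W. Klop. Syntax and defining
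equations for an interrupt mechanism in process algebra. \emph{Fundamenta
Informaticae} 9(2), 1986.
\bibitem{Bas96} T. Basten. Branching bisimilarity is an equivalence indeed!
\emph{Information Processing Letters} 58(3), 1996.
\bibitem{Blo94} B. Bloom. When is partial trace equivalence adequate?
\emph{Formal Aspects of Computing} 6(3), 1994.
\bibitem{Blo95} B. Bloom. Structural operational semantics for weak
bisimulations. \emph{Theoretical Computer Science} 146, 1995.
\bibitem{BFvG04} B. Bloom, W.J. Fokkink and R.J. van Glabbeek. Precongruence
formats for decorated trace semantics. \emph{ACM Transactions on Computational
Logic} 5(1), 2004.
\bibitem{BIM95} B. Bloom, S. Istrail and A.R. Meyer. Bisimulation can't be
traced. \emph{Journal of the ACM} 42(1), 1995.
\bibitem{BPPR15} F. Bonchi, D. Petri\c{s}an, D. Pous and J. Rot. Lax bialgebras
and up-to techniques for weak bisimulations. In \emph{Proc.\ CONCUR}, 2015.
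\bibitem{Fok00} W.J. Fokkink. Rooted branching bisimulation as a congruence.
\emph{Journal of Computer and System Sciences} 60(1), 2000.
\bibitem{FvG17} W.J. Fokkink and R.J. van Glabbeek. Divide and congruence II:
From decomposition of modal formulas to preservation of delay and weak
bisimilarity. \emph{Information and Computation} 257, 2017. arXiv:1604.07530.
\bibitem{FvGL19} W.J. Fokkink, R.J. van Glabbeek and B. Luttik. Divide and
congruence III: From decomposition of modal formulas to preservation of
stability and divergence. \emph{Information and Computation} 268, 104435, 2019.
arXiv:1908.06550.
\bibitem{FvGdW12} W.J. Fokkink, R.J. van Glabbeek and P. de Wind. Divide and
congruence: From decomposition of modal formulas to preservation of branching
and $\eta$-bisimilarity. \emph{Information and Computation} 214, 2012.
\bibitem{vGl11} R.J. van Glabbeek. On cool congruence formats for weak
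bisimulations. \emph{Theoretical Computer Science} 412(28), 2011.
\bibitem{GLT09} R.J. van Glabbeek, B. Luttik and N. Tr\v{c}ka. Branching
bisimilarity with explicit divergence. \emph{Fundamenta Informaticae} 93(4),
2009.
\bibitem{GW96} R.J. van Glabbeek and W.P. Weijland. Branching time and
abstraction in bisimulation semantics. \emph{Journal of the ACM} 43(3), 1996.
\bibitem{Gro93} J.F. Groote. Transition system specifications with negative
premises. \emph{Theoretical Computer Science} 118(2), 1993.
\bibitem{GM14} J.F. Groote and M.R. Mousavi. \emph{Modeling and Analysis of
Communicating Systems}. MIT Press, 2014.
\bibitem{TWNDP21} S. Tsampas, C. Williams, A. Nuyts, D. Devriese and
F. Piessens. Abstract congruence criteria for weak bisimilarity. In
\emph{Proc.\ MFCS}, 2021. arXiv:2010.07899.
\bibitem{UP02} I. Ulidowski and I. Phillips. Ordered SOS process languages for
branching and eager bisimulations. \emph{Information and Computation} 178(1),
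2002.
\bibitem{UY00} I. Ulidowski and S. Yuen. Process languages for rooted eager
bisimulation. In \emph{Proc.\ CONCUR}, 2000.
\end{thebibliography}

\appendix

\section{Admissible relations}

We prove Lem.~\ref{lem:basic}. The arguments follow those for branching
bisimilarity in \cite{Bas96,GLT09}.

\begin{proof}
We start with three consequences of the definitions. If $\brel$ satisfies (T),
then by induction on the length of the path:
\begin{equation}\label{eq:eps}
\text{if }p\brel q\text{ and }p\epsarrow p',\text{ then }q\epsarrow q'
\text{ with }p'\brel q'.
\end{equation}
Next, (T) remains true with a move $p\move\alpha_e p'$ in place of the
transition. For $e=\eta$, apply (T) to the first transition and \eqref{eq:eps}
to the rest. For $e\in\{d,w\}$, take $q_1=q$ and concatenate the answers to the
transitions of the move. Finally, iterating (Div) yields an infinite
$\tau$-path from $q$ that infinitely often visits a process related to some
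$p_k$.

\emph{The largest admissible relation.} The identity is admissible, and so is
any union of admissible relations. Let $\simeq$ be the largest
$(e,\xi)$-admissible relation. To show that it is transitive, we check that its
composition with itself is admissible. Let $p\simeq q\simeq o$. For (T), answer
the path $q\epsarrow q_1$ by \eqref{eq:eps}, and then answer the move from
$q_1$, if there is one. For $\xi=s$, answer the path from $q$ to a stable
process by \eqref{eq:eps}, and use respect for stability once more. The case
$\xi=\Delta\top$ is immediate. For $\xi=\Delta$, iterate (Div) to get an
infinite path from $q$ as above. Then (Div) gives $o\tplus o'$, with $o'$
related to a process on this path. Continue along the path to a process related
to some $p_k$, and follow from $o'$ by \eqref{eq:eps}. So $\simeq$ is an
equivalence.

Let $p\crel q$ hold if $p\epsarrow p'\simeq q$ and $q\epsarrow q'\simeq p$ for
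some $p',q'$. This relation is symmetric and contains $\simeq$. It is
admissible, since $q$ can meet each requirement by first going to $q'$. So
${\crel}={\simeq}$. In particular, if $p\epsarrow q\epsarrow q'\simeq p$, then
$p\simeq q$. Thus $\tau$-paths between equivalent processes stay in their
class.

\emph{Agreement with Def.~\ref{def:bis}.} Each $e$-bisimulation $\brel$
satisfies (T). If it is divergence-preserving, it also satisfies (Div). Indeed,
if $p_k\brel q$ for all $k$, this is immediate. Otherwise there is a $k$ such
that $p_k$ is related to $q$ and $p_{k+1}$ is not, and then the transition
between them is answered by a non-empty $\tau$-path. So
${\bis[\xi]{e}}\subseteq{\simeq}$.

Conversely, $\simeq$ is an $e$-bisimulation. The only answer allowed by (T) and
not by Def.~\ref{def:bis} has $\alpha=\tau$ and
$q\epsarrow q_0\trans\tau q_1=q'$. Then $q\simeq p\simeq q_1$, so
$p\simeq q_0$, and the last transition serves as the move. For $\xi=\Delta$,
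the relation $\simeq$ is divergence-preserving. Indeed, if all $p_k$ are
equivalent to $q$, the path obtained by iterating (Div) returns infinitely
often to the class of $q$, and so never leaves it. Hence
${\simeq}={\bis[\xi]{e}}$.

\emph{The remaining claims.} By iteration, (Div) implies weak divergence
preservation. Let $\brel$ be $(e,\Delta\top)$-admissible, and let $p\brel q$
with $p$ stable. Then $q$ is not divergent, so $q\epsarrow q'$ for a stable
$q'$. By \eqref{eq:eps}, applied to $q\brel p$, we get $p\brel q'$. So $\brel$
is stability-respecting, and the two inclusions follow. Finally,
$\bis[\xi]{re}$ is clearly reflexive and symmetric. For transitivity, answer
the first transition of a move by the root condition, and its other transitions
by (T).
\end{proof}

\end{document}
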